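\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sw}{sw}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Strong Gaussian approximation of maxima of\\ high-dimensional random walks and its optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Koml\'os--Major--Tusn\'ady type theorem for maxima in high dimensions. Consider $n$ steps of a $d$-dimensional random walk with i.i.d.\ increments, sub-exponential coordinates and an arbitrary covariance matrix. The entire paths of any $m$ maxima of its coordinates can be coupled with their Gaussian counterparts with uniform error $m^{1/3}n^{1/6}$, up to a power of $\log(nd)$. This rate is optimal up to logarithmic factors for every $2\le m\le n$. Thus a strong invariance principle holds for maxima in dimensions where the walk itself admits no useful coupling, but already for two maxima the classical error $\log n$ has to be replaced by $n^{1/6}$. The same rate is attained by a Gaussian bootstrap. We also show that $m$ maxima of a sum of independent bounded vectors can be jointly coupled with error $\sqrt m$, again optimally up to logarithms. As an illustration, we obtain critical values for general path functionals of a large realized covariance matrix.

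\vspace{3mm}
\noindent\textit{Keywords}: Bootstrap; Coupling; High dimensions; KMT approximation; Maximum; Realized covariance.
\end{abstract}

\section{Introduction}

We begin with a monitoring problem for high-frequency data. Suppose that the log-prices of $p$ assets follow a Brownian motion $Y$ with covariance matrix $\Gamma$, and let $\Delta_iY=Y_{i/n}-Y_{(i-1)/n}$ be the observed returns. The agreement between the data and $\Gamma$ can be followed over time through
\begin{equation}\label{monitor}
\mathcal M_k=\sqrt n\max_{1\le a,b\le p}\left|\sum_{i=1}^k\Delta_iY^a\Delta_iY^b-\frac kn\Gamma_{ab}\right|,\qquad k=1,\dots,n.
\end{equation}
If an alarm is raised as soon as $\mathcal M_k$ crosses a level, the relevant statistic is $\max_k\mathcal M_k$. This is a single maximum, and it can be handled by existing theory even when $p\gg n$ (cf.~\cite{GSHD}). Many other rules are not of this kind. One may average $\mathcal M_k$ over time, require it to stay above a level for some period, or compare its values in different sectors of the market. A result covering all such rules has to approximate the law of the whole path of one or several maxima. The purpose of this paper is to prove such a result and to determine its optimal rate.

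Two theories are relevant to this problem. The first is strong approximation. Koml\'os, Major and Tusn\'ady \cite{KMT} coupled $n$ steps of a real random walk having exponential moments with a Gaussian walk so that the uniform error is $O(\log n)$. Multivariate versions are due to Einmahl \cite{Einmahl} and Zaitsev \cite{Zaitsev}, and Mies and Steland \cite{MS} treat time series of dimension $d=o(n^{1/3})$. These results couple all the coordinates, which has a polynomial cost in $d$. When $d=n$, the error in the maximum norm can be almost as large as the walk itself (see Remark \ref{rmk:sqrt}).

The second is the theory initiated by Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17}, which approximates one maximum at a cost that is only logarithmic in $d$. Koike \cite{Koike} extended it to Wiener functionals and applied it to high-frequency data, and Peccati and Turchi \cite{PT} treated a min--max statistic in the same framework. For independent sums with arbitrary covariance, the rate was improved from $n^{-1/6}$ \cite{CCK17} to $n^{-1/4}$ \cite{CCKK22} and $n^{-1/3}$ \cite{GZ}. Very recently, Lopes and Masini \cite{LM} and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} reached $n^{-1/2}$ up to logarithms, and He and Cheng \cite{HC} found the sharp logarithmic factor for bounded summands. The problem for one maximum is therefore essentially closed. However, these bounds concern probabilities of rectangles, and they do not control a general functional of a path such as \eqref{monitor}.

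This paper joins the two theories. For a $d$-dimensional random walk, we couple the paths of $m$ maxima with their Gaussian counterparts with uniform error
\[
m^{1/3}n^{1/6}\log^{C}(nd),
\]
and we show that neither exponent can be lowered when $m\ge2$. We are not aware of an earlier coupling of the entire path of a maximum whose error depends on the dimension only through $\log d$.

The rate has a simple explanation. We prove that $M$ maxima of one sum can be coupled simultaneously with error $\sqrt M$, up to logarithms. On the other hand, one can stay within distance $r$ of the maximum of a random walk while changing coordinates only about $\sqrt n/r$ times. At resolution $r$, the $m$ paths thus behave like $M=m\sqrt n/r$ maxima, and the equation $r=\sqrt M$ gives $r=m^{1/3}n^{1/6}$. The main difficulty is to obtain $\sqrt M$ with only logarithmic dependence on $d$. For this we show that, once most of the Gaussian noise has been revealed, the maxima can be computed exactly by reading only a few coordinates. The derivatives arising in Stein's method then become short martingales.

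The paper proceeds as follows. Section \ref{sec:main} states the main results. Section \ref{sec:many} gives the joint approximation of many maxima on which they rest, and Section \ref{sec:hf} returns to \eqref{monitor}. Standard tools are recalled in Appendix \ref{app:pre}, and all the results are proved in Appendix \ref{app:proofs}.

\section*{Notation}

We write $[d]=\{1,\dots,d\}$ and denote the canonical basis of $\R^d$ by $e_1,\dots,e_d$. The Euclidean, $\ell_1$ and maximum norms are $|\cdot|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Matrices and paths are regarded as vectors when we take norms or inner products. Distances to a set in the Euclidean and maximum norms are denoted by $\dist$ and $\dist_\infty$, and $A^\varepsilon=\{x:\dist_\infty(x,A)\le\varepsilon\}$. A vector is \textit{$q$-sparse} if it has at most $q$ nonzero entries. The standard Gaussian measure on a Euclidean space is $\gamma$. Unspecified constants are positive and universal, and may change from line to line; $a\lesssim b$ means $a\le Cb$.

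Two random vectors $U$ and $V$, or their laws, are called \textit{$(\varepsilon,\delta)$-close} if they admit a coupling with $P(\|U-V\|_\infty>\varepsilon)\le\delta$.

\section{Main results}\label{sec:main}

In this section $X_1,\dots,X_n$ are i.i.d.\ centered random vectors in $\R^d$ such that
\begin{equation}\label{subexp}
E[\exp(|X_{1j}|/B)]\le2,\qquad j\in[d],
\end{equation}
for some $B>0$. We set $S_k=X_1+\dots+X_k$ and denote by $(T_k)$ a centered Gaussian random walk with the same covariance structure. No condition is imposed on the covariance matrix. For $1\le m\le n$, define $\Lambda:\R^d\to\R^m$ by
\begin{equation}\label{Lambda}
\Lambda_l(x)=\max_{j\in[d]}(x_j+\mu_{lj}),\qquad l\in[m].
\end{equation}
The offsets $\mu_{lj}\in[-\infty,\infty)$ are arbitrary, except that every row has a finite entry. In particular, the $\Lambda_l$ may be maxima over arbitrary groups of coordinates.

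\begin{theorem}\label{main}
There is a universal constant $C$ such that, for every $L\ge\log(3nd)$, the walks $S$ and $T$ can be constructed on one probability space so that
\[
P\left(\max_{1\le k\le n}\|\Lambda(S_k)-\Lambda(T_k)\|_\infty>CB\,m^{1/3}n^{1/6}L^{21}\right)\le e^{-L}.
\]
\end{theorem}

The next result shows that the polynomial factor is the right one.

\begin{theorem}\label{lower}
Let $m=m_n$ satisfy $2\le m\le n$. For every large $n$ there are $d\le n^2$, a centered law satisfying \eqref{subexp} with $B=1$, and offsets $(\mu_{lj})$ such that
\[
\sup P\left(\max_{1\le k\le n}\|\Lambda(S_k)-\Lambda(T_k)\|_\infty\le\frac{m^{1/3}n^{1/6}}{\log^{17}n}\right)\to0\qquad\text{as }n\to\infty,
\]
where the supremum is over all couplings of $S$ and $T$.
\end{theorem}

Applying Theorem \ref{main} to $(X_i,-X_i)$ gives a Donsker theorem for the maximum norm.

\begin{corollary}
The Prokhorov distance in $(\R^n,\|\cdot\|_\infty)$ between the laws of $(\|S_k\|_\infty/\sqrt n)_{k\le n}$ and $(\|T_k\|_\infty/\sqrt n)_{k\le n}$ is at most $CBn^{-1/3}\log^{21}(3nd)+n^{-1}$.
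\end{corollary}

Estimating the covariance matrix does not change the rate. Conditionally on the data, let $T^*$ be a centered Gaussian walk whose increments have covariance $n^{-1}\sum_i(X_i-\bar X)(X_i-\bar X)^\top$, where $\bar X=S_n/n$.

\begin{theorem}\label{boot}
For every $L\ge\log(3nd)$, with probability at least $1-e^{-L}$, the conditional law of $(\Lambda(T^*_k))_{k\le n}$ and the law of $(\Lambda(S_k))_{k\le n}$ are $(CBm^{1/3}n^{1/6}L^{21},e^{-L})$-close.
\end{theorem}

\begin{rmk}
After normalization by $\sqrt n$, and up to logarithms, a walk of fixed dimension can be coupled at rate $n^{-1/2}$ both at one time and uniformly in time. For a fixed number $m\ge2$ of high-dimensional maxima the two problems separate. The rate at one time is still $n^{-1/2}$ (Corollary \ref{cor:many}), whereas the optimal uniform rate is $n^{-1/3}$.
\end{rmk}

\begin{rmk}
Theorem \ref{lower} uses at least two maxima, and we do not know whether $n^{1/6}$ is optimal for $m=1$. We have not optimized the powers of $L$. For one maximum at one time, the results of \cite{LM,CCKK26,HC} have much better logarithmic factors. Our proofs do not use them.
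\end{rmk}

\section{Joint Gaussian approximation of many maxima}\label{sec:many}

In this section $X_1,\dots,X_n$ are independent centered random vectors in $[-1,1]^d$, not necessarily identically distributed. We set
\[
S=\sum_{i=1}^nX_i,\qquad\hS=\sum_{i=1}^nX_iX_i^\top,\qquad\Sigma=E[\hS],\qquad Z\sim N(0,\Sigma).
\]
By a \textit{family of $K$ maxima} we mean a random map $F:\R^d\to\R^K$ of the form
\[
F_k(w)=\max_{j\in[d]}(\mu_{kj}+\theta_kw_j),\qquad k\in[K].
\]
Here $\theta_k\in[0,1]$ is deterministic, and $\mu$ is a random real array, always independent of the vector at which $F$ is evaluated. The approximation error is governed by how often the leading coordinate has to change as $k$ increases.

\begin{definition}
For $y\in\R^{K\times d}$ and $r\ge0$, let $\sw_r(y)$ be the smallest number of intervals in a partition of $[K]$ such that each interval $I$ has an index $j_I$ with $y_{kj_I}\ge\max_jy_{kj}-r$ for all $k\in I$. Given $n$ and $L$, we say that $F$ has \textit{type $(M,r)$}, where $M\ge1$, if
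\[
P\left(\sw_r\big((\mu_{kj}+z_j+\theta_kw_j)_{k,j}\big)>M\right)\le e^{-5L}
\]
for all $z,w\in\R^d$ with $\|w\|_\infty\le L\sqrt n$.
\end{definition}

\begin{theorem}\label{many}
There is a universal constant $L_0$ with the following property. Let $L\ge L_0$ and $\max\{n,d,K\}\le e^{L/100}$. Let $M\ge1$, $r\ge0$ and $\varepsilon=L^{18}(r+\sqrt M)$.

\noindent(a) For every $F$ of type $(M,r)$, the vectors $F(S)$ and $F(Z)$ are $(\varepsilon,e^{-L})$-close.

\noindent(b) With probability at least $1-e^{-L}$, the realized matrix $\hS$ is such that, for every $F$ of type $(M,r)$, the vectors $F(\widehat Z)$ and $F(Z)$ are $(\varepsilon,e^{-L})$-close, where $\widehat Z\sim N(0,\hS)$.
\end{theorem}

Every family of $K$ maxima has type $(K,0)$, which leads to the following result.

\begin{corollary}\label{cor:many}
Let $m\le n$, let $\Lambda$ be given by \eqref{Lambda}, and let $L\ge\log(3nd)$.

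\noindent(a) $\Lambda(S)$ and $\Lambda(Z)$ are $(C\sqrt m\,L^{18},e^{-L})$-close.

\noindent(b) If $(S_k)$ are the partial sums and $(T_k)$ is the centered Gaussian process with the same covariance, then $(\Lambda(S_k))_{k\le n}$ and $(\Lambda(T_k))_{k\le n}$ are $(C(mn)^{1/4}L^{18},e^{-L})$-close.
\end{corollary}

\begin{rmk}\label{rmk:sqrt}
The factor $\sqrt m$ in (a) is optimal up to logarithms. Let $\log^2n\le m=d\le n$, $\Lambda(x)=x$ and $y^2=m/\log n$. Fix $m$ columns of a Hadamard matrix of order less than $2m$. Let $X_i$ be a uniformly chosen row of this array times a random sign with probability $y^2/n$, and zero otherwise. With probability tending to one, at most $2y^2$ summands are nonzero, so $S$ lies in a fixed set of $e^{Cm}$ points. Since $Z\sim N(0,y^2I)$, a cube of side $\varepsilon$ has probability at most $(\varepsilon/y)^m$ under the law of $Z$. Every coupling therefore has error at least of order $\sqrt{m/\log n}$. Zhai \cite{Zhai} uses the discreteness of the support in a similar way for the Wasserstein distance.
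\end{rmk}

The geometric input for Theorem \ref{many} is that the near-maximizers of a Gaussian vector lie close to a subspace of small dimension, at all scales at once.

\begin{proposition}\label{geometry}
Let $g$ be a standard Gaussian vector in $\R^N$ and let $Y_j=\mu_j+\ip{a_j}g$, where $\mu_j\in\R$ and $a_j\in\R^N$ for $j\in[D]$. If $L\ge\log(3D)$, then with probability at least $1-e^{-L}$ there is a subspace $V$, depending on $g$, such that $\dim V\le CL^2$ and
\[
\dist(a_j,V)\le CL^4\Big(\max_{l\in[D]}Y_l-Y_j\Big)\qquad\text{for all }j\in[D].
\]
\end{proposition}

\begin{rmk}
Proposition \ref{geometry} allows us to compute maxima by a shallow decision tree after a random restriction, in analogy with H{\aa}stad's switching lemma \cite{Hastad}. Its proof estimates Gaussian measures of facets, as do the proof of Nazarov's inequality \cite{Nazarov} and the arguments of \cite{GZ,LM}. Here the estimate has to be relative to the measure of the polyhedron, which may be very small.
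\end{rmk}

\section{Application to high-frequency data}\label{sec:hf}

We return to the setting of \eqref{monitor} and assume $\max_a\Gamma_{aa}\le1$. Let $\mathcal J_1,\dots,\mathcal J_m$, $m\le n$, be nonempty sets of pairs of assets, and define $\mathcal M_{kl}$ by restricting the maximum in \eqref{monitor} to $(a,b)\in\mathcal J_l$. These are maxima of double Wiener--It\^o integrals, each of which is covered by \cite{Koike}. We consider a statistic $\Phi(\mathcal M)$, where $\Phi:\R^{n\times m}\to\R$ is any function that is $1$-Lipschitz for the maximum norm. Examples are
\[
\frac1n\sum_{k=1}^n\mathcal M_{k1},\qquad\max_{k\le n-w}\ \min_{k\le i\le k+w}\mathcal M_{i1},\qquad\frac12\max_{k\le n}|\mathcal M_{k1}-\mathcal M_{k2}|.
\]
Construct $T^*$ from the vectors $X_i=n\Delta_iY(\Delta_iY)^\top-\Gamma$. This does not require knowledge of $\Gamma$. Set $\mathcal M^*_{kl}=n^{-1/2}\max_{(a,b)\in\mathcal J_l}|T^*_{k,ab}|$, and let $q^*$ be the conditional $(1-\alpha)$-quantile of $\Phi(\mathcal M^*)$.

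\begin{proposition}\label{hf}
Let $\eta=C(m/n)^{1/3}\log^{21}(3np)$ with a sufficiently large universal constant $C$. For every such $\Phi$ and every $\alpha\in(0,1)$,
\[
P(\Phi(\mathcal M)>q^*+\eta)\le\alpha+\frac2n,\qquad P(\Phi(\mathcal M)\ge q^*-\eta)\ge\alpha-\frac2n.
\]
\end{proposition}

\begin{rmk}
Removing the margin $\eta$ requires an anti-concentration bound for the particular statistic. No such bound holds for all Lipschitz functions $\Phi$.
\end{rmk}

\appendix
\section*{Appendix}

\section{Preliminaries}\label{app:pre}

\subsection{Couplings}

By Strassen's theorem \cite{Strassen}, $U$ and $V$ are $(\varepsilon,\delta)$-close if and only if
\begin{equation}\label{strassen}
P(U\in A)\le P(V\in A^\varepsilon)+\delta\qquad\text{for every closed set }A.
\end{equation}
Hence, if their conditional laws given a $\sigma$-field are $(\varepsilon,\delta)$-close outside an event of probability $\delta'$, then $U$ and $V$ are $(\varepsilon,\delta+\delta')$-close. By gluing, both parameters add along a chain of comparisons, and a coupling of $f(U)$ and $f(V)$ extends to one of $U$ and $V$. For vectors made of independent blocks, the product coupling keeps $\varepsilon$ and adds the values of $\delta$.

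\subsection{Gaussian measures conditioned on convex sets}

\begin{lemma}\label{entropy}
Let $A$ be a closed convex set with $\gamma(A)\ge e^{-s}$, and let $\bar x$ be the mean of $\gamma_A=\gamma(\cdot\mid A)$. Then $|\bar x|\le\sqrt{2s}$, and there is a subspace $V$ with $\dim V\le11s$ such that
\[
\dist(a,V)\lesssim\int|\ip ax-b|\,\gamma_A(dx)\qquad\text{for all vectors $a$ and all $b\in\R$.}
\]
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of the covariance matrix of $\gamma_A$. The relative entropy of $\gamma_A$ with respect to $\gamma$ is at most $s$. Since Gaussian laws maximize entropy for a given covariance, $|\bar x|^2+\sum_i(\lambda_i-1-\log\lambda_i)\le2s$. Let $V$ be spanned by the eigenvectors with $\lambda_i<1/2$. Then $\dim V\le11s$, and $\ip ax$ has variance at least $\dist(a,V)^2/2$. Finally, $\ip ax-b$ has a log-concave law, so its $L^2$ norm is at most a constant times its $L^1$ norm \cite{Borell}.
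\end{proof}

\subsection{Martingale inequalities}

Let $p\ge1$. A continuous martingale $\mathsf M$ in a separable Hilbert space with $\mathsf M_0=0$ and scalar quadratic variation $[\mathsf M]$ satisfies
\begin{equation}\label{bdg}
\big\||\mathsf M_t|\big\|_{L^{2p}}\lesssim\sqrt p\,\big\|[\mathsf M]_t\big\|_{L^p}^{1/2}.
\end{equation}
See \cite[Proposition 4.2]{BY} for the real case and \cite{KS} for the reduction to dimension two. For a nonnegative measurable process $f$ and a filtration $(\mathcal F_t)$, duality and Doob's maximal inequality give
\begin{equation}\label{doob}
\left\|\int E[f_t\mid\mathcal F_t]\,dt\right\|_{L^p}\le p\left\|\int f_t\,dt\right\|_{L^p}.
\end{equation}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition \ref{geometry}}

We first show that a polyhedron keeps half of its measure under a small contraction.

\begin{lemma}\label{shrink}
Let $s\ge1$, and let $A\subset\R^N$ be an intersection of at most $e^s$ closed half-spaces with $\gamma(A)\ge e^{-s}$. Let $\bar x$ be the mean of $\gamma_A$. There is a universal constant $c_0\in(0,1/2)$ such that
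\[
\gamma\big(\bar x+(1-\vartheta)(A-\bar x)\big)\ge\gamma(A)/2\qquad\text{for }\vartheta=c_0/s^2.
\]
\end{lemma}

\begin{proof}
The main point is the estimate
\begin{equation}\label{trace}
\mathcal T(A):=N-\int|x|^2\,\gamma_A(dx)\lesssim s^2.
\end{equation}
Write $A=\{x:\ip{u_j}x\le b_j\text{ for all }j\}$ with unit vectors $u_j$ and no redundant constraint. Let $\nu$ be the Gaussian surface measure on $\partial A$ divided by $\gamma(A)$, and let $\nu_j$ be the mass of the $j$th facet $A^{(j)}$. For any orthogonal projection $\Pi$, the divergence theorem gives
\begin{equation}\label{div}
\sum_j\nu_ju_j=-\bar x,\qquad\sum_j\int_{A^{(j)}}\ip{\Pi u_j}x\,d\nu=\operatorname{rank}\Pi-\int|\Pi x|^2d\gamma_A.
\end{equation}
In particular $\sum_j\nu_jb_j=\mathcal T(A)$.

Let $\eta=\tan(\tau/2)\in(0,1)$ with $0<\tau<\pi/2$, and set $A_h=\{x:x\cos\tau+h\sin\tau\in A\}$. The polyhedron $A\cap A_h$ is obtained from $A$ by lowering $b_j$ by $(\ip{u_j}h-\eta b_j)_+\tan\tau$. By Pr\'ekopa's theorem \cite{Prekopa}, $\log\gamma(A)$ is a concave function of $(b_j)$, and its gradient is $(\nu_j)$. Since $\tan\tau\ge2\eta$, it follows that
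\[
\frac{\gamma(A\cap A_h)}{\gamma(A)}\le\exp\Big(-2\eta\sum_j\nu_j(\ip{u_j}h-\eta b_j)_+\Big).
\]
The Hermite expansion of $1_A$ shows that $\int\gamma(A\cap A_h)\gamma(dh)\ge\gamma(A)^2$. Thus the left side, which is at most one, is at least $e^{-s}/2$ on a set of $h$ of measure at least $e^{-s}/2\ge e^{-2s}$. Consequently the convex set
\[
A'=\Big\{h:\sum_j\nu_j(\ip{u_j}h-\eta b_j)_+\le s/\eta\Big\}
\]
has measure at least $e^{-2s}$. Let $\bar h$ and $V$ be the mean and the subspace given by Lemma \ref{entropy} for $A'$. Using $|y|=2y_+-y$ and \eqref{div}, we obtain
\begin{equation}\label{surface}
\sum_j\nu_j\dist(u_j,V)\lesssim\sum_j\nu_j\int|\ip{u_j}h-\eta b_j|\,\gamma_{A'}(dh)\le\frac{2s}\eta+\ip{\bar x}{\bar h}+\eta\mathcal T(A),
\end{equation}
and $\ip{\bar x}{\bar h}\le3s$.

For a unit vector $v$ we have $\ip vx\le2\sqrt s+\exp(2\sqrt s\ip vx-4s)$. Completing the square shows that the Gaussian surface integral of the last term over any hyperplane is at most $e^{-2s}$. If $\Pi$ is the projection onto $V^\perp$, this gives
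\[
\int_{A^{(j)}}\ip{\Pi u_j}x\,d\nu\le2\sqrt s\,\nu_j\dist(u_j,V)+e^{-s}.
\]
Sum over $j$, and apply \eqref{div} to $I-\Pi$. Together with \eqref{surface}, this yields
\[
\mathcal T(A)\le22s+1+C\sqrt s\,\{2s/\eta+3s+\eta\mathcal T(A)\}.
\]
Taking $\eta$ to be a small multiple of $s^{-1/2}$ proves \eqref{trace}.

Now let $A(t)=\bar x+(1-t)(A-\bar x)$ and let $\bar x_t$ be the mean of $\gamma_{A(t)}$. A change of variables gives
\[
-\frac d{dt}\log\gamma(A(t))=\frac{\mathcal T(A(t))+\ip{\bar x_t}{\bar x}}{1-t}.
\]
As long as $t\le1/2$ and $\gamma(A(t))\ge\gamma(A)/2$, the right side is at most $Cs^2$, by \eqref{trace} and Lemma \ref{entropy} with $2s$ in place of $s$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geometry}]
Fix $s\ge1\vee\log D$ and a large universal constant $C_1$. Consider any polyhedron $A=\{x:f_j(x)\ge0,\ j\in[D]\}$ in a Euclidean space, where $f_j(x)=b_j-\ip{v_j}x$. Call $x\in A$ \textit{$t$-good} if there is a subspace $V$ such that
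\[
\dim V\le11s+t,\qquad\dist(v_j,V)\le C_1s^2f_j(x)\quad\text{for all }j.
\]
Let $A_t$ be the set of points of $A$ that are not $t$-good. We prove by induction on $t$, for all such polyhedra at once, that
\begin{equation}\label{induction}
\gamma(A_t)\le2^{-t}\gamma(A)+D^te^{-s}.
\end{equation}

This is trivial if $t=0$ or $\gamma(A)<e^{-s}$. Otherwise, discard the constraints with $v_j=0$, which play no role. Let $\bar x$ and $V$ be as in Lemma \ref{entropy}. Then $f_j(\bar x)=\int|f_j|d\gamma_A>0$ and $\dist(v_j,V)\lesssim f_j(\bar x)$. Put $g_j=f_j/f_j(\bar x)$. The contracted set in Lemma \ref{shrink} is $\{\min_jg_j\ge\vartheta\}$, so all its points are $0$-good. The rest of $A$ is the union of the sets
\[
A^j=\{x:0\le g_j(x)<\vartheta,\ g_l(x)\ge g_j(x)\text{ for all }l\},
\]
where we keep one index for each distinct function $g_j$. These sets overlap in null sets, so $\sum_j\gamma(A^j)\le\gamma(A)/2$.

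For $0\le u<\vartheta$, the section of $A^j$ by the hyperplane $\{g_j=u\}$ is the polyhedron in that hyperplane defined by the functions $f_l-uf_l(\bar x)\le f_l$. Its normals are the projections of the $v_l$ onto $v_j^\perp$. A point that is $(t-1)$-good for the section is therefore $t$-good for $A$, as we see by adding $v_j$ to the subspace. The induction hypothesis and Fubini's theorem give
\[
\gamma(A_t\cap A^j)\le2^{1-t}\gamma(A^j)+D^{t-1}e^{-s}.
\]
Summing over $j$ proves \eqref{induction}.

For each $J\in[D]$, apply \eqref{induction} to the polyhedron on which $Y_J$ is maximal, with $f_j=Y_J-Y_j$ and $v_j=a_j-a_J$. Take $t=\lceil4L\rceil$ and $s=(t+3)L$. At a $t$-good point, adding $a_J$ to the subspace gives the conclusion. The exceptional probability is at most $D2^{-t}+D^{t+1}e^{-s}\le e^{-L}$.
\end{proof}

\subsection{Proof of Theorem \ref{many}}

We take $L_0$ large enough for universal constants to be absorbed by positive powers of $L$. Set
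\[
\lambda=L^{-5},\qquad\rho=L^{-12},\qquad q=d\wedge\lceil ML^4\rceil,\qquad R=L^9(r+\sqrt M).
\]
Each of $S$, $Z$ and $\widehat Z$ has maximum norm at most $L\sqrt n/2$ outside an event of probability $2de^{-L^2/8}$. The theorem is therefore trivial if $R>\sqrt n$, and we assume $R\le\sqrt n$.

Let $\zeta\sim N(0,I_d)$ be independent of everything else, and let $\widetilde F$ be the family with offsets $\tilde\mu_{kj}=\mu_{kj}+R\zeta_j$. For $Q\subset[d]$, let $\widetilde F^Q$ be obtained by restricting all the maxima to $j\in Q$.

In the next two lemmas, $x$ is a fixed vector and $\fC$ a fixed covariance matrix with
\begin{equation}\label{admissible}
\|x\|_\infty\le L\sqrt n/2,\qquad\fC\succeq R^2I,\qquad\max_j\fC_{jj}\le2n.
\end{equation}
Let $Z'\sim N(0,(1-\rho)\fC)$ and $Z''\sim N(0,\rho\fC)$ be independent of each other and of $(\mu,\zeta)$. Put $W=x+Z'+Z''$ and $\mathcal F_0=\sigma(\mu,\zeta,Z')$. A \textit{search rule} reads $q$ distinct coordinates of an input $w\in\R^d$ one by one, choosing each index from $\mathcal F_0$ and the values already read. We denote the resulting set of indices by $Q(w)$.

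\begin{lemma}\label{search}
There is a search rule such that, for every fixed $h\in[-1,1]^d$,
\[
P\big(\widetilde F(W+h)\ne\widetilde F^{Q(W+h)}(W+h)\big)\le e^{-4L}.
\]
\end{lemma}

\begin{proof}
We use an upper confidence bound rule and count its steps by a determinant, as is done in Gaussian process optimization \cite{SKKS}.

\textit{The rule.} Suppose that the coordinates in $Q$ have been read. Let $c^{Q,j}$ minimize $\ip c{\fC c}$ among the vectors $c$ for which $c-e_j$ is supported on $Q$, and let $\sigma_j(Q)^2$ be the minimum. Put
\[
\bar w_j=w_j-\ip{c^{Q,j}}{w-x-Z'}+\lambda\sigma_j(Q).
\]
This depends on $w$ only through the coordinates in $Q$, and $\bar w_j=w_j$ for $j\in Q$. If there is a $k$ for which no maximizer of $j\mapsto\tilde\mu_{kj}+\theta_k\bar w_j$ belongs to $Q$, take the first such $k$ and read its first maximizer. Otherwise declare the search finished, and use the remaining steps to read unread coordinates in increasing order.

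Let $w=W+h$ and $y_{kj}=\tilde\mu_{kj}+\theta_kw_j$. Given the past of the search, $\ip{c^{Q,j}}{Z''}$ has law $N(0,\rho\sigma_j(Q)^2)$. Moreover,
\[
|\ip{c^{Q,j}}h|\le\sqrt{q+1}\,|c^{Q,j}|\le\sqrt{q+1}\,\sigma_j(Q)/R\le\lambda\sigma_j(Q)/2.
\]
Hence, outside an event of probability $4d^2e^{-L^2/8}$,
\begin{equation}\label{ucb}
w_j\le\bar w_j\le w_j+2\lambda\sigma_j(Q)\qquad\text{for all $j$ at all steps.}
\end{equation}
Under \eqref{ucb}, a finished search satisfies $\widetilde F(w)=\widetilde F^Q(w)$. This identity also holds if $q=d$. It remains to exclude the case where $q\ge ML^4$ and the search is still unfinished after $q$ steps. In that case let $(k_s,j_s)$ be the pair chosen at step $s$, and put $\sigma_s=\sigma_{j_s}(\{j_1,\dots,j_{s-1}\})$. By \eqref{ucb},
\begin{equation}\label{gap}
\max_jy_{k_sj}-y_{k_sj_s}\le2\lambda\theta_{k_s}\sigma_s.
\end{equation}

\textit{A subspace containing all near-maximizers approximately.} Write $Z'_j=\ip{a_j}g$ with $g$ standard Gaussian. Given $(\mu,Z'')$, the variable $y_{kj}$ is an affine function of $(g,\zeta)$ with gradient $b_{kj}=(\theta_ka_j,Re_j)$. For every interval $I\subset[K]$ and every $i\in[d]$, apply Proposition \ref{geometry}, with $5L$ in place of $L$, to the variables $(y_{kj}-y_{ki})_{k\in I,j\in[d]}$. Outside an event of probability $K^2de^{-5L}$, this gives subspaces $V_{I,i}$ for all $(I,i)$.

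Since $\mu$ is independent of $(w,\zeta)$, the type assumption gives $\sw_r(y)\le M$ outside an event of probability $2e^{-5L}$. Take a corresponding partition. For each of its intervals, the maximum of $y_{kj}-y_{kj_I}$ over $k\in I$ and $j\in[d]$ is at most $r$. Let $V$ be spanned by $V_{I,j_I}$, $(a_{j_I},0)$ and $(0,e_{j_I})$, where $I$ runs through the partition. Then
\begin{equation}\label{V}
v:=\dim V\lesssim ML^2,\qquad\dist(b_{kj},V)\lesssim L^4\Big(r+\max_ly_{kl}-y_{kj}\Big)\quad\text{for all }k,j.
\end{equation}

\textit{Counting the steps.} Let $\tau_s$ be the distance from $b_{k_sj_s}$ to the span of its predecessors. The indices $j_s$ are distinct, so $\tau_s^2\ge(1-\rho)\theta_{k_s}^2\sigma_s^2+R^2$. By \eqref{gap} and \eqref{V}, we have $\dist(b_{k_sj_s},V)\le\tau_s/4$.

The Gram matrix of the $q$ vectors $b_{k_sj_s}/\tau_s$ has determinant one, and its eigenvalues are at most $3nq$. Since each vector is within distance $1/4$ of $V$, the $q-v$ smallest eigenvalues have sum at most $q/16$. As $v\le q/2$, the inequality of arithmetic and geometric means gives
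\[
1\le(3nq)^v\,8^{-q/2}\le\exp(CML^3-ML^4),
\]
a contradiction. The exceptional events have total probability at most $e^{-4L}$.
\end{proof}

Fix a nonempty closed set $A\subset\R^K$ and a number $\beta\ge0$. Let $\phi$ be a smooth nonincreasing function with $\phi=1$ on $(-\infty,0]$, $\phi=0$ on $[1,\infty)$ and $|\phi'|\le2$. Define
\[
\Psi(w)=\phi\big(\dist_\infty(\widetilde F(w),A)-\beta\big),\qquad\chi(w)=-\phi'\big(\dist_\infty(\widetilde F(w),A)-\beta\big).
\]
Then $\|\nabla\Psi\|_1\le\chi\le2$ almost everywhere. Put $u(x)=E[\Psi(W)]$ and $\bar\chi(x)=E[\chi(W)]$, where the expectation includes $(\mu,\zeta)$. The function $u$ is smooth, and
\begin{equation}\label{derivatives}
\nabla u(x)=E[\nabla\Psi(W)],\qquad\nabla^2u(x)y=E\big[\nabla\Psi(W)\ip y{(\rho\fC)^{-1}Z''}\big].
\end{equation}
Since $\rho\fC\succeq I$, we have $\|\nabla u\|_1\le2$ and $\|\nabla^2u\,y\|_1\le2|y|$ everywhere.

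\begin{lemma}\label{martingale}
Assume \eqref{admissible}.

\noindent(a) Let $\Delta$ be a symmetric matrix with $\|\Delta\|_\infty\le2n$. If $|\ip c{\Delta e_j}|\le\omega\ip c{\fC c}^{1/2}$ for all $j$ and all $q$-sparse $c$, then
\[
|\ip\Delta{\nabla^2u(x)}|\lesssim L^{13/2}\omega\,\{\bar\chi(x)+e^{-4L}\}+e^{-3L/2}.
\]
(b) Let $\pi$ be a measure of mass $n$ on $[-1,1]^d$ and let $\kappa\ge1$. Suppose that $\int\ip ch^2\pi(dh)\le\kappa\ip c{\fC c}$ for all $q$-sparse $c$. Then, for $0<\alpha\le1$, the quantity
\[
\mathcal R_\alpha(x)=\frac1\alpha\int\ip h{\nabla u(x+\alpha h)-\nabla u(x)-\alpha\nabla^2u(x)h}\,\pi(dh)
\]
satisfies $|\mathcal R_\alpha(x)|\lesssim L^{27/2}\kappa\sqrt q\,\{\bar\chi(x)+e^{-4L}\}+\alpha^{-1}e^{-3L/2}$.
\end{lemma}

\begin{proof}
\textit{Step 1: Reduction to the coordinates read.} Run the rule of Lemma \ref{search} on an input $w$. Let $j_s$ be the $s$th index read, let $Q_s=\{j_1,\dots,j_s\}$, and put
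\[
c_s=\frac{c^{Q_{s-1},j_s}}{\sqrt\rho\,\sigma_{j_s}(Q_{s-1})},\qquad\xi_s=\ip{c_s}{w-x-Z'}.
\]
The vectors $c_s$ are supported on $Q_q$ and are orthonormal for the inner product defined by $\rho\fC$. Given $\mathcal F_0$, the variables $\xi_1,\dots,\xi_s$ determine the first $s$ values read, and hence $c_{s+1}$. If $w=W+h$, the conditional law of $\xi_s$ given the past is $N(\ip{c_s}h,1)$.

From now on all these objects refer to the input $W$, so that the $\xi_s$ are i.i.d.\ standard normal. The likelihood ratio of $(\xi_s)$ for the input $W+h$ is
\[
\mathcal E(h)=\exp\{N(h)-\ell(h)/2\},\qquad N(h)=\sum_{s=1}^q\ip{c_s}h\xi_s,\qquad\ell(h)=\sum_{s=1}^q\ip{c_s}h^2.
\]
Note that $\ell(h)$ is the maximum of $\ip ch^2$ over the vectors $c$ supported on $Q_q$ with $\rho\ip c{\fC c}=1$.

Define $\Psi^Q$ using $\widetilde F^Q$ in place of $\widetilde F$, and let $G=\nabla\Psi^{Q}(W)$ with $Q=Q_q$. Then $G$ is a function of $\mathcal F_0$ and $(\xi_s)$, and $\|G\|_1\le2$. The gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree. Also, $E[Z''\mid\mathcal F_0,(\xi_s)]=\sum_s\xi_s\,\rho\fC c_s$. Therefore Lemma \ref{search}, \eqref{derivatives} and the Cauchy--Schwarz inequality give
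\begin{equation}\label{reduction}
\begin{gathered}
\|\nabla u(x+h)-E[G\mathcal E(h)]\|_1\le4e^{-4L}\qquad(h\in[-1,1]^d),\\
\|\nabla^2u(x)y-E[GN(y)]\|_1\le4e^{-2L}|y|\qquad(y\in\R^d),
\end{gathered}
\end{equation}
as well as $E\|G\|_1\le\bar\chi(x)+2e^{-4L}$.

Let $p=4L$. If a random vector $U$ satisfies $\max_j\|U_j\|_{L^{2p}}\le a$, splitting according to whether $\|U\|_\infty\le ea$ gives
\begin{equation}\label{pairing}
|E\ip GU|\le ea\,E\|G\|_1+2dae^{1-2p}\lesssim a\{\bar\chi(x)+e^{-4L}\}.
\end{equation}
We may realize $\xi_s$ as $\mathsf B_s-\mathsf B_{s-1}$ for a Brownian motion $\mathsf B$ independent of $\mathcal F_0$. Let $(\mathcal F_t)$ be the filtration they generate and write $c_t=c_{\lceil t\rceil}$. Then $N(h)=\int_0^q\ip{c_t}hd\mathsf B_t$, and $\mathcal E(h)$ is the terminal value of the associated exponential martingale $\mathcal E_t(h)$.

\textit{Step 2: Proof of (a).} Take $U_j=N(\Delta e_j)$. Since $\ell(\Delta e_j)\le\omega^2/\rho$, \eqref{bdg} gives $\|U_j\|_{L^{2p}}\lesssim L^{13/2}\omega$. By \eqref{reduction}, $\ip\Delta{\nabla^2u(x)}$ differs from $E\ip GU$ by at most $8nd^{3/2}e^{-2L}$. Now use \eqref{pairing}.

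\textit{Step 3: Proof of (b).} By \eqref{reduction}, $\mathcal R_\alpha(x)$ differs by at most $C\alpha^{-1}n\sqrt d\,e^{-2L}$ from $E\ip GU$, where
\[
U_j=\frac1\alpha\int h_j\{\mathcal E(\alpha h)-1-\alpha N(h)\}\,\pi(dh).
\]
Fix $j$. In $\mathbb H=L^2(\pi)$, put $f_t(h)=\ip{c_t}h$ and $\mathsf M_t(h)=h_j\{\mathcal E_t(\alpha h)-1\}$. Then $\mathsf M$ is an $\mathbb H$-valued martingale, and It\^o's formula gives $U_j=\int_0^q\ip{\mathsf M_t}{f_t}_{\mathbb H}\,d\mathsf B_t$.

Let $\kappa'=\kappa/\rho$. By assumption, $|\sum_sa_sf_s|_{\mathbb H}^2\le\kappa'\sum_sa_s^2$ for all real $a_1,\dots,a_q$. By duality we have the pathwise Bessel inequality
\[
\int_0^q\ip z{f_t}_{\mathbb H}^2\,dt\le\kappa'|z|_{\mathbb H}^2\qquad\text{for all }z\in\mathbb H.
\]
Since $f$ is adapted, $\ip{\mathsf M_t}{f_t}_{\mathbb H}^2\le E[\ip{\mathsf M_q}{f_t}_{\mathbb H}^2\mid\mathcal F_t]$. Thus \eqref{bdg} and \eqref{doob} yield
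\begin{equation}\label{Uj}
\|U_j\|_{L^{2p}}\lesssim p\sqrt{\kappa'}\,\big\||\mathsf M_q|_{\mathbb H}\big\|_{L^{2p}}\lesssim p^{3/2}\sqrt{\kappa'}\,\big\|[\mathsf M]_q\big\|_{L^p}^{1/2}.
\end{equation}

Put $\mathcal E^*(h)=\sup_t\mathcal E_t(\alpha h)$, so that $[\mathsf M]_q\le\int(\mathcal E^*)^2\ell\,d\pi$. We have $\int\ell\,d\pi\le\kappa'q$, and $\ell(h)\le q/(\rho R^2)\le1/p$ on $[-1,1]^d$. The latter bound and Doob's inequality give $\|\mathcal E^*(h)\|_{L^{2p}}\lesssim1$. By H\"older's inequality,
\[
E\big[[\mathsf M]_q^p\big]\le(\kappa'q)^{p-1}\int E[(\mathcal E^*)^{2p}\ell]\,d\pi\le(\kappa'q)^{p-1}nC^p.
\]
Hence $\|[\mathsf M]_q\|_{L^p}\lesssim\kappa'q$, and \eqref{Uj} gives $\|U_j\|_{L^{2p}}\lesssim L^{27/2}\kappa\sqrt q$. We conclude by \eqref{pairing}.
\end{proof}

The hypotheses of Lemma \ref{martingale} will be checked with the following bounds. Their proof combines the method of mixtures \cite{PKL} with Maurey's empirical method, used at several scales as in work on restricted isometries \cite{HR}.

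\begin{lemma}\label{empirical}
There is an event $\Omega_0$ of probability at least $1-e^{-2L}$, not depending on $F$, on which $\|S\|_\infty\le L\sqrt n/2$ and, for all $j\in[d]$ and all $q$-sparse $c$,
\begin{align}
\ip c{(\hS-\Sigma)e_j}^2&\lesssim qL\ip c{(\hS+\Sigma+I)c},\label{E1}\\
\ip c{\hS c}&\lesssim L\ip c{\Sigma c}+L^3\|c\|_1^2.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
The bound on $S$ is Hoeffding's inequality.

If $Y'$ is an independent copy of a bounded variable $Y$, symmetry gives $E[\exp\{Y-Y'-(Y-Y')^2/2\}]\le1$. By Jensen's inequality, $E[\exp\{Y-EY-Y^2-EY^2\}]\le1$. Apply this to each $Y=X_{ij}\ip c{X_i}$. With $y=(\hS-\Sigma)e_j$, we obtain
\[
E\big[\exp\{\ip cy-\ip c{(\hS+\Sigma)c}\}\big]\le1.
\]
Fix a set $Q$ of size $q$, and integrate over $c\sim N(0,I/2)$ on $\R^Q$. If $H$ is the $Q\times Q$ submatrix of $\hS+\Sigma+I$, the result is
\[
E\big[(\det H)^{-1/2}\exp\{\ip{y_Q}{H^{-1}y_Q}/4\}\big]\le1.
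\]
Since $\det H\le(2n+1)^q$, Markov's inequality and a union bound over $(Q,j)$ prove \eqref{E1} outside an event of probability $e^{-3L}$.

For \eqref{E2}, let $\tau$ run through $1/2,1/4,\dots$ down to the first value not exceeding $n^{-1/2}$, and set $k=\lceil32L/\tau^2\rceil$. A sum of independent indicators exceeds twice its mean plus $t$ with probability at most $e^{-t}$. Hence, outside an event of probability $e^{-3L}$,
\begin{equation}\label{count}
\#\{i:|\ip{\tilde c}{X_i}|>3\tau/4\}\le2\sum_iP(|\ip{\tilde c}{X_i}|>3\tau/4)+5kL
\end{equation}
for every $\tau$ and each of the at most $(2d)^k$ averages $\tilde c$ of $k$ signed basis vectors. Given $c$ with $\|c\|_1=1$, sample these $k$ vectors independently with mean $c$. For every $z\in[-1,1]^d$, the probability that $|\ip{\tilde c-c}z|>\tau/4$ is at most $2e^{-L}\le1/(2n)$. Averaging \eqref{count} over $\tilde c$ gives
\[
\frac12\#\{i:|\ip c{X_i}|>\tau\}\le2\sum_iP(|\ip c{X_i}|>\tau/2)+1+5kL\lesssim\tau^{-2}\{\ip c{\Sigma c}+L^2\}.
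\]
Since $z^2\le n^{-1}+\sum_\tau4\tau^21_{\{|z|>\tau\}}$ for $z\in[-1,1]$, summation over $\tau$ proves \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
(a) We combine Gaussian interpolation with exchangeable pairs, in the spirit of \cite{Bonis}. For $t\in[0,1]$, let
\[
\alpha=\sqrt{1-t},\qquad\fC_t=t\Sigma+R^2I,\qquad\kappa_t=\frac{C_2L}{t\vee n^{-1}},\qquad v(t)=C_3L^{27/2}\kappa_t\sqrt q,
\]
where $C_2$ and $C_3$ are large universal constants. Put $\beta(t)=\int_0^tv(s)ds$, so that $\beta(1)\lesssim L^{35/2}\sqrt M$. Let $u_t$ and $\bar\chi_t$ correspond to $\fC_t$ and $\beta(t)$, and set $H(t)=E[u_t(\alpha S)]$. The function $H$ is continuous on $[0,1]$. On $(0,1)$,
\[
H'(t)=E\left[v(t)\bar\chi_t(\alpha S)+\frac12\ip\Sigma{\nabla^2u_t(\alpha S)}-\frac1{2\alpha}\ip S{\nabla u_t(\alpha S)}\right].
\]

Let $(X_i')$ be an independent copy of $(X_i)$ and put $h_i=(X_i'-X_i)/2$. Exchanging $X_i$ and $X_i'$ leaves $S+h_i$ unchanged and reverses the sign of $h_i$. Hence $E\ip{h_i}{\nabla u_t(\alpha S+\alpha h_i)}=0$, and so
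\[
E\ip{X_i}{\nabla u_t(\alpha S)}=2E\ip{h_i}{\nabla u_t(\alpha S+\alpha h_i)-\nabla u_t(\alpha S)}.
\]
Let $\pi$ be the sum of the conditional laws of the $h_i$ given $X_1,\dots,X_n$. Since $\int hh^\top d\pi=(\hS+\Sigma)/4$, we obtain
\begin{equation}\label{Hprime}
H'(t)=E\left[v(t)\bar\chi_t(\alpha S)+\frac14\ip{\Sigma-\hS}{\nabla^2u_t(\alpha S)}-\mathcal R_\alpha(\alpha S)\right].
\end{equation}

For $q$-sparse $c$ we have $L^3\|c\|_1^2\le R^2|c|^2$ and $\ip c{\Sigma c}\le nR^2|c|^2$. Thus \eqref{E2} gives $\ip c{(\hS+\Sigma+I)c}\le\kappa_t\ip c{\fC_tc}$ on $\Omega_0$. For each realization in $\Omega_0$, Lemma \ref{martingale} therefore applies with $x=\alpha S$, $\kappa=\kappa_t$ and, by \eqref{E1}, $\omega^2=CqL\kappa_t$. Its terms containing $\bar\chi_t$ are absorbed by the first term in \eqref{Hprime}. Off $\Omega_0$, the last two terms in \eqref{Hprime} are $O(nd^{3/2}/\alpha)$ by the bounds following \eqref{derivatives}. Consequently
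\[
H'(t)\ge-v(t)e^{-4L}-C\alpha^{-1}e^{-3L/2}.
\]
As $M\le n$, integration gives $H(0)\le H(1)+Ce^{-3L/2}$. With an independent $g\sim N(0,I_d)$, this implies
\[
P\big(\widetilde F(S+Rg)\in A\big)\le P\big(\widetilde F(Z+Rg)\in A^{\beta(1)+1}\big)+Ce^{-3L/2}.
\]
Finally, $\|\widetilde F(w+Rg)-F(w)\|_\infty\le R(\|\zeta\|_\infty+\|g\|_\infty)\le LR$ for all $w$, outside an event of probability $e^{-2L}$. Since $\beta(1)+1+2LR\le\varepsilon$, claim (a) follows from \eqref{strassen}.

(b) Fix a realization in $\Omega_0$. Repeat the argument with
\[
\fC_t=t\Sigma+(1-t)\hS+R^2I,\qquad v(t)=C_3L^7\sqrt{\frac q{t\wedge(1-t)}},\qquad H(t)=u_t(0).
\]
Now $H'(t)=v(t)\bar\chi_t(0)+\frac12\ip{\Sigma-\hS}{\nabla^2u_t(0)}$. By \eqref{E1}, Lemma \ref{martingale}(a) applies with $\omega^2=CqL/\{t\wedge(1-t)\}$. Since $\beta(1)\lesssim L^9\sqrt M$, the conclusion follows as before.
\end{proof}

\subsection{Proof of Corollary \ref{cor:many}}

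Replacing the offsets $-\infty$ by a sufficiently negative number changes the vectors under comparison with arbitrarily small probability, so we may assume that all offsets are finite. Claim (a) is then Theorem \ref{many}(a) with $K=M=m$, $r=0$ and $L$ replaced by $CL$.

For (b), choose $b=\lceil\sqrt{n/m}\rceil$ times with gaps $O(n/b)$. The partial sums at these times form a sum of independent vectors in $[-1,1]^{bd}$. By Theorem \ref{many}(a), the corresponding $bm$ maxima can be coupled with error $C\sqrt{bm}\,L^{18}$. Between the chosen times, both processes move by at most $C\sqrt{Ln/b}$ outside an event of probability $e^{-2L}$.\qed

\subsection{Proof of Theorems \ref{main} and \ref{boot}}

Let $\bar n$ be the power of two in $[n,2n)$. We extend all walks to length $\bar n$ and apply Theorem \ref{many} with $\bar n$ in place of $n$, adding zero summands when necessary. Multiplying $L$ by a constant, we may assume that $L$ exceeds a large constant and $200\log(\bar nd)$, and it suffices to obtain exceptional probabilities $O(e^{-L/2})$.

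The next lemma counts changes of the leading coordinate. Bounds of order $\sqrt n$ for such changes are familiar in online learning; see \cite{DLN}. A \textit{bridge of length $b$} is a copy of $(T_k-(k/b)T_b)_{k=0}^b$.

\begin{lemma}\label{leader}
Suppose that the coordinates of $T_1$ have variances at most one. Let $G$ be a bridge of length $b\le\bar n$, and let $y_0,\dots,y_b\in\R^d$ satisfy $\sum_k\|y_k-y_{k-1}\|_\infty\le2L\sqrt{\bar n}$. Then, for every $r>0$,
\[
P\left(\sw_r\big((y_k+G_k)_{k=1}^b\big)>1+CL\sqrt{\bar n}/r\right)\le e^{-6L}.
\]
\end{lemma}

\begin{proof}
Put $Y_k=y_k+G_k$ and let $J_0$ be a maximizing index of $Y_0$. Set $J_k=J_{k-1}$ unless $\max_jY_{kj}-Y_{kJ_{k-1}}>r$, in which case let $J_k$ be a maximizing index of $Y_k$. If there are $N$ changes, telescoping gives
\begin{equation}\label{telescope}
rN\le\sum_{k=1}^b(Y_{kJ_k}-Y_{kJ_{k-1}})\le\|Y_b-Y_0\|_\infty-\sum_{k=1}^b(Y_k-Y_{k-1})_{J_{k-1}}.
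\end{equation}
We can write $G_k-G_{k-1}=\eta_k-G_{k-1}/(b-k+1)$, where $\eta_k$ is centered Gaussian, independent of the past, and has coordinate variances at most one. Outside an event of probability $C\bar nde^{-L^2/2}$, we have $|\sum_k\eta_{kJ_{k-1}}|\le L\sqrt b$ and $\|G_{k-1}\|_\infty\le L\sqrt{b-k+1}$ for all $k$. The right side of \eqref{telescope} is then at most $CL\sqrt{\bar n}$.
\end{proof}

\textit{Step 1: Bounded increments.} Suppose that $\|X_1\|_\infty\le1/2$, and let $\Sigma_1$ be the covariance matrix of $X_1$. As before, we may assume that the offsets are finite. Set $r=m^{1/3}\bar n^{1/6}$ and $M=L^2r^2$.

We use a dyadic scheme, as in \cite{KMT}. For $b=1,2,4,\dots,\bar n$, define $S^{(b)}$ by interpolating $S$ linearly between consecutive multiples of $b$ and adding an independent bridge on each of these intervals. Thus $S^{(1)}=S$. On a block $[a,a+2b]$, where $a$ is a multiple of $2b$,
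\begin{equation}\label{block}
S^{(b)}_{a+k}=S_a+\frac k{2b}(S_{a+2b}-S_a)+G_k+\theta_k\Xi,\qquad\theta_k=\frac{k\wedge(2b-k)}b.
\end{equation}
Here $G$ is the concatenation of two independent bridges of length $b$, and
\[
\Xi=\sum_{i=1}^bh_i,\qquad h_i=\frac{X_{a+i}-X_{a+b+i}}2.
\]
The process $S^{(2b)}$ has the same representation with $\Xi$ replaced by an independent $N(0,b\Sigma_1/2)$ vector.

Replace $\Xi$ in \eqref{block} by a variable $w$ and apply $\Lambda$. This gives a family $F(w)$ of $2bm$ maxima, which we order lexicographically by $(l,k)$. Regard $S_a$ and $S_{a+2b}$ as fixed, and suppose that $\|S_{a+2b}-S_a\|_\infty\le L\sqrt{\bar n}$. Lemma \ref{leader} applies to each $l$ and each half of the block. Since
\[
2m(1+CL\sqrt{\bar n}/r)\lesssim Lr^2,
\]
the family $F$ has type $(M,r)$.

Now swap each pair $(X_{a+i},X_{a+b+i})$ independently with probability $1/2$, in all blocks. This preserves the law of $S^{(b)}$ and the values of $S$ at multiples of $2b$. It turns $\Xi$ into $\sum_i\epsilon_ih_i$ with independent Rademacher signs $\epsilon_i$. Condition on the original increments, so that the blocks become independent. Theorem \ref{many}(a), applied to the summands $\epsilon_ih_i$, replaces $\Xi$ by a $N(0,\sum_ih_ih_i^\top)$ vector. Theorem \ref{many}(b), applied to the summands $h_i$, replaces the latter by a $N(0,b\Sigma_1/2)$ vector, except for a set of increments of probability $e^{-L}$. It is essential here that (b) holds for all $F$ simultaneously, because our $F$ depends on the $h_i$.

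Each replacement has error at most $2L^{19}r$. The bound on $S_{a+2b}-S_a$ fails with probability at most $e^{-L}$. Taking product couplings and removing the conditioning, we see that the paths $\Lambda(S^{(b)})$ and $\Lambda(S^{(2b)})$ are $(4L^{19}r,C(\bar n/b)e^{-L})$-close.

At the last level, $S_k^{(\bar n)}$ is $(k/\bar n)S_{\bar n}$ plus a bridge. Lemma \ref{leader} and Theorem \ref{many}(a), with $\theta_k=k/\bar n$, replace $S_{\bar n}$ by a Gaussian vector, and the resulting process has the law of $T$. Adding the errors over the $1+\log_2\bar n$ levels shows that the paths $\Lambda(S)$ and $\Lambda(T)$ are $(L^{20}r,e^{-L/2})$-close.

\textit{Step 2: The bootstrap for bounded increments.} Put $\hS_1=n^{-1}\sum_{i\le n}X_iX_i^\top$. Apply Theorem \ref{many}(b) to the summands $\sqrt{\bar n/n}\,X_i$, $i\le n$. Fix a sample for which its conclusion holds and $\|\bar X\|_\infty\le L/\sqrt n$. In this application $\widehat Z\sim N(0,\bar n\hS_1)$ and $Z\sim N(0,\bar n\Sigma_1)$.

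Let $\widehat T$ be a Gaussian walk with increment covariance $\hS_1$. Define $\widehat T^{(b)}$ as in Step 1, still using bridges with covariance parameter $\Sigma_1$. Given the values of $\widehat T$ at multiples of $2b$, passing from $\widehat T^{(b)}$ to $\widehat T^{(2b)}$ replaces $\sqrt{b/(2\bar n)}\,\widehat Z$ by $\sqrt{b/(2\bar n)}\,Z$, independently in each block. The scalar factor can be absorbed into $\theta_k$. At the last level we replace $\widehat Z$ by $Z$. As in Step 1, the paths $\Lambda(\widehat T)$ and $\Lambda(T)$ are $(L^{20}r,e^{-L/2})$-close.

Finally, $\widehat T$ has the law of $T^*$ plus $\bar X$ times an independent standard real Gaussian walk. The added term is uniformly at most $CL^2$ outside an event of probability $e^{-L}$.

\textit{Step 3: Truncation.} Assume \eqref{subexp}, and take $B=1$ by scaling. Let $X_i'=X_i1_{\{\|X_i\|_\infty\le L\}}$ and $\widetilde X_i=X_i'-E[X_i']$. Then $X_i'=X_i$ for all $i\le n$ outside an event of probability $2nde^{-L}$, and $E|X_{1j}-X'_{1j}|^2\lesssim(de^{-L})^{1/2}\le e^{-L/3}$.

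When no truncation occurs, the walks generated by $X$ and $\widetilde X$ differ by at most $Cne^{-L/6}\le1$, and their centered sample covariance matrices coincide. Their Gaussian counterparts can be realized as the two halves of a Gaussian walk with the covariance of $(X_1,\widetilde X_1)$. They then differ by at most one outside an event of probability $e^{-L}$. Applying Steps 1 and 2 to $\widetilde X_i/(4L)$, with rescaled offsets, proves both theorems.\qed

\subsection{Proof of Theorem \ref{lower}}

We let a planar walk decide which coordinate is maximal. As it moves, the maxima reveal many coordinates of a sum like the one in Remark \ref{rmk:sqrt}. The notation of this subsection is independent of the preceding ones. Put
\[
\lambda=\log n,\qquad y=m^{1/3}n^{1/6}\lambda^{-5},\qquad R=\lceil y^2\lambda/m\rceil,\qquad N=\lambda\sqrt R.
\]
For large $n$ we have $n^{1/7}\le y\le\sqrt n$, $R\le n^{1/3}$ and
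\begin{equation}\label{Ry}
Ry\le y^3\lambda/m+y\le2\sqrt n\,\lambda^{-5}.
\end{equation}

\textit{Step 1: The construction.} Let $\mathcal J=\{j\in\mathbb Z^2:\|j\|_\infty\le N\lambda\}$. We index the coordinates by $(l,j)\in[m]\times\mathcal J$, so that $d\le9mR\lambda^4\le n^2$. Assign distinct columns of a Hadamard matrix of order less than $2d$ to the pairs with $l\ge2$. With probability $y^2/n$, let $(\eta_{ilj})_{l\ge2,j}$ be a uniformly chosen row of this array times a random sign, and let it be zero otherwise. Do this independently for each $i$, and set $\eta_{i1j}=0$. Let $U$ be an independent standard Gaussian walk in $\R^2$, and define
\[
X_{ilj}=\ip j{U_i-U_{i-1}}/N+\eta_{ilj}.
\]
Condition \eqref{subexp} holds with $B=\lambda^2$ for large $n$.

In $\Lambda_l$, give the coordinate $(l,j)$ the offset $-\sqrt n|j|^2/(2N^2)$, and give all coordinates $(l',j)$ with $l'\ne l$ the offset $-\infty$. With $z_k=NU_k/\sqrt n$ and $Y_k=\sum_{i\le k}\eta_i$, we have
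\begin{equation}\label{parabola}
\Lambda_l(S_k)=\max_{j\in\mathcal J}\left\{\frac{\sqrt n}{2N^2}\big(|z_k|^2-|j-z_k|^2\big)+Y_{klj}\right\}.
\end{equation}
The walk $T$ has the same representation in terms of independent walks $U'$ and $Y'$. Here $U'$ has the law of $U$, and the coordinates of $Y'$ with $l\ge2$ are independent Gaussian walks with step variance $y^2/n$. We use primes for objects attached to $T$. Note that $(U,Y)$ is a function of $S$, and $(U',Y')$ is a function of $T$.

\textit{Step 2: What the maxima reveal.} For $s\in[R]$, let $k_s=(R+s)\lfloor n/(2R)\rfloor\in[n/4,n]$, and let $J_s$ be the lattice point nearest to $z_{k_s}$. Call $s$ \textit{clean} if
\[
J_s\in\mathcal J,\qquad\|z_{k_s}-J_s\|_\infty\le\tfrac12-\lambda^{-1},\qquad J_s\ne J_t\quad\text{for all }t<s.
\]
The coordinates of $z_{k_s}$ have standard deviation between $N/2$ and $N$. Those of $z_{k_s}-z_{k_t}$ have variance of order $\lambda^2|s-t|$. Hence $s$ fails to be clean with probability at most
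\[
C\lambda^{-1}+C\sum_{t<s}\frac1{\lambda^2(s-t)}\lesssim\lambda^{-1}.
\]
By Markov's inequality, Gaussian tail bounds and Bernstein's inequality, the following properties hold for both walks with probability tending to one:
\begin{itemize}
\item at least $3R/4$ indices are clean;
\item all $J_s$ belong to $\mathcal J$, and $\|J_{s+1}-J_s\|_\infty\le\lambda^2$ for $s<R$;
\item $|Y_{k_slj}|\le y\lambda$ for all $s,l,j$.
\end{itemize}

If $s$ is clean, then $|j-z_{k_s}|^2-|J_s-z_{k_s}|^2\ge2/\lambda$ for all $j\ne J_s$. By \eqref{Ry}, the first term in \eqref{parabola} therefore favors $J_s$ by at least $\sqrt n/(R\lambda^3)>2y\lambda$. All $m$ maxima are thus attained at $J_s$, and
\begin{equation}\label{read}
\Lambda_l(S_{k_s})-\Lambda_1(S_{k_s})=Y_{k_slJ_s}.
\end{equation}
The same holds for $T$.

\textit{Step 3: Counting.} With probability tending to one, at most $2y^2$ of the vectors $\eta_i$ are nonzero. This leaves at most $(4nd+1)^{2y^2}\le e^{CRm}$ possibilities for the path $Y$. The second property above leaves at most $9R\lambda^4(3\lambda^2)^{2(R-1)}$ possibilities for $(J_s)$. Consequently, with probability tending to one, the array $(Y_{k_slJ_s})_{s\in[R],\,2\le l\le m}$ belongs to a deterministic set $\mathcal Y$ with
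\[
\#\mathcal Y\le e^{CRm}\lambda^{4R}.
\]

Take any coupling, and suppose that the above events occur and that the uniform error is at most $y\lambda^{-10}$. At least $R/2$ indices are clean for both walks. On these indices, by \eqref{read}, the array $(Y'_{k_slJ'_s})$ is within $2y\lambda^{-10}$ of an element of $\mathcal Y$.

Given $U'$, the variables $Y'_{k_slJ'_s}$, for $l\ge2$ and $s$ clean for $T$, are independent Gaussian variables with standard deviation at least $y/2$. A union bound over $\mathcal Y$ and over the subsets of these indices having size at least $R/2$ bounds the probability in question by
\[
2^Re^{CRm}\lambda^{4R}(C\lambda^{-10})^{R(m-1)/2}\le(C/\lambda)^{R(m-1)}\to0.
\]
All the estimates involve only the marginal laws, so they are uniform over couplings. Dividing the increments and the offsets by $\lambda^2$ gives $B=1$ and the threshold $y\lambda^{-12}=m^{1/3}n^{1/6}\lambda^{-17}$.\qed

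\subsection{Proof of Proposition \ref{hf}}

The vectors $(X_i,-X_i)$ satisfy \eqref{subexp} with a universal $B$ and $d=2p^2$. By Theorem \ref{boot}, outside an event of probability $1/n$, the conditional law of $\Phi(\mathcal M^*)$ and the law of $\Phi(\mathcal M)$ are $(\eta,1/n)$-close. If $\mathsf q$ denotes the quantile function of $\Phi(\mathcal M)$, this implies
\[
\mathsf q(1-\alpha-1/n)-\eta\le q^*\le\mathsf q(1-\alpha+1/n)+\eta,
\]
where a bound is omitted when its level lies outside $(0,1)$. The two inequalities follow, since they are trivial in the omitted cases.\qed

\end{document}
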